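\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\Cat}[1]{\mathbf{#1}}
\newcommand{\CC}{\Cat{C}}
\newcommand{\Tp}{\Cat{T}}
\newcommand{\Tu}{\Cat{T}_{u}}
\newcommand{\Tw}{\Cat{T}_{\omega}}
\newcommand{\SM}{\Cat{SM}}
\newcommand{\StMat}{\Cat{StMat}}
\newcommand{\Mat}{\Cat{Mat}}
\newcommand{\Diag}{\Cat{Diag}_{\Sigma}}
\newcommand{\rat}{\mathrm{rat}}
\newcommand{\id}{\mathit{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\Rect}{\mathcal{R}}

\begin{document}

\title{Traced Tapes as Stochastic Matrices of Rational Subdistributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Traced Tapes as Stochastic Matrices}
\institute{}
\maketitle

\begin{abstract}
Bonchi and Cioffo proved that probabilistic tapes over a category are isomorphic to stochastic matrices of finitely supported subdistributions of its arrows, and proposed to add loops by means of a uniform trace. We extend their isomorphism to tapes with loops, over every category: the entries become rational subdistributions. The axiomatisation has one infinitary rule, which is redundant over free categories and over Boolean circuits. Over string diagrams the rule cannot be dropped: uniformity is incomplete, and remains so after adding any principles valid in Kleene algebra. The proof turns a derivation into small monotone circuits for perfect matching.
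\end{abstract}

\section{Introduction}\label{sec:intro}

String diagrams are a common notation for probabilistic programs. They describe the flow of data through one monoidal product $\otimes$. The flow of control needs a second product $\oplus$, and \emph{tape diagrams}~\cite{BDS,BCDD} accommodate both, by drawing string diagrams inside tapes that may split at random and merge again.

Bonchi and Cioffo~\cite{BC1} determined what such tapes denote. For every category $\CC$, they proved
\begin{equation}\label{eq:old}
\Tp(\CC)\;\cong\;\StMat(\CC^+),
\end{equation}
where $\Tp(\CC)$ is the category of tapes, presented by generators and equations, and $\StMat(\CC^+)$ consists of substochastic matrices of finitely supported subdistributions of arrows of $\CC$. Their subsequent papers~\cite{BC2,BC3} use~\eqref{eq:old} to axiomatise Boolean circuits with conditioning. All these results concern tapes without loops. The conclusion of~\cite{BC1} proposes to add a \emph{uniform trace} for $\oplus$, as was done for relations in~\cite{BDD}, and anticipates an axiomatisation of probabilistic regular behaviours in the style of Kleene algebra.

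\medskip

We carry out this extension and study its limits. Let $\Tu(\CC)$ be the category of tapes with a uniform trace and one equation for the loop that only tosses a coin. Let $\Tw(\CC)$ be its quotient by an infinitary rule, which identifies two tapes if they provably agree with probability arbitrarily close to one. Our first result (Theorem~\ref{thm:main}) is that, for every category $\CC$,
\begin{equation}\label{eq:new}
\Tw(\CC)\;\cong\;\StMat(\CC^{\rat}).
\end{equation}
The entries are now the \emph{rational} subdistributions, namely those generated by finite probabilistic automata labelled in $\CC$. On loop-free tapes, \eqref{eq:new} is~\eqref{eq:old}. When $\CC$ is free on a graph, or locally finite, the infinitary rule is redundant and $\Tu(\CC)\cong\StMat(\CC^{\rat})$ (Theorem~\ref{thm:finitary}). This gives the axiomatisation anticipated in~\cite{BC1}, as well as completeness for Boolean tapes with loops (Corollary~\ref{cor:bool}).

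The statement one would most like is $\Tu(\CC)\cong\StMat(\CC^{\rat})$ for $\CC=\Diag$, the category of string diagrams over a signature $\Sigma$. Our main technical result (Theorem~\ref{thm:incomplete}) is that this is false, already for two unary gates. We exhibit two tapes with the same matrix that are distinguished by a Kleene algebra. Hence neither the induction rules of Kozen~\cite{Kozen}, nor the ordered form of uniformity in~\cite{BDD}, nor the uniqueness property of convex products in~\cite{BC1} restores completeness. The obstruction comes from circuit complexity. The two tapes are equal by a counting argument, and a proof of their equality in Kleene algebra would give monotone circuits of polynomial size for perfect matching, against a theorem of Razborov~\cite{Raz85}. As a by-product, the semiring $\NN[x_1,\dots,x_4]$ is not proper in the sense of \'Esik and Maletti (Corollary~\ref{cor:proper}). Finally, no effective system of rules gives~\eqref{eq:new} for all $\CC$ (Proposition~\ref{prop:pi}).

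\emph{Synopsis.} Section~\ref{sec:tapes} recalls tapes and adds the trace. Section~\ref{sec:rational} introduces rational matrices and proves~\eqref{eq:new}. Section~\ref{sec:finitary} removes the infinitary rule for free and locally finite categories. Section~\ref{sec:diagrams} contains the negative results. Proofs omitted from these sections are in the appendices.

\section{Tapes and Uniform Traces}\label{sec:tapes}

We write composition in diagrammatic order and $[n]$ for $\{1,\dots,n\}$. A \emph{tape category} is a strict symmetric monoidal category $(\Cat{D},\oplus,0)$ in which every object $X$ has a commutative monoid structure $\nabla\colon X\oplus X\to X$, $0\to X$, and arrows $X\to 0$ and $\Delta^p\colon X\to X\oplus X$ for $p\in(0,1)$. These arrows are natural in $X$, compatible with $\oplus$, and satisfy
\[
\Delta^p;(\Delta^q\oplus\id)=\Delta^{pq};(\id\oplus\Delta^{\frac{p(1-q)}{1-pq}}),\qquad
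\Delta^p;\sigma=\Delta^{1-p},\qquad \Delta^p;\nabla=\id .
\]
These are the axioms of~\cite{BC1}. They make $0$ a zero object and $\oplus$ a coproduct, with copairing $[-,-]$. We put $f+_pg=\Delta^p;(f\oplus g);\nabla$. Composition distributes over $+_p$ on both sides.

The tape category freely generated by a category $\CC$ is $\Tp(\CC)$. Its objects $P,Q,S$ are formal sums of objects $U,V$ of $\CC$. Its arrows are terms built from the arrows of $\CC$ and the structure above, modulo the axioms and the equations that hold in $\CC$.

Let $\SM(\CC)$ be the following tape category on the same objects. An arrow $\bigoplus_iU_i\to\bigoplus_jV_j$ is a matrix of functions $H_{ij}\colon\CC[U_i,V_j]\to[0,1]$ in which every row has \emph{mass} $\sum_j\sum_cH_{ij}(c)$ at most $1$. Rows are indexed by the source, so our matrices are the transposes of those in~\cite{BC1}. Composition is matrix multiplication, where entries are multiplied by convolution, and $\oplus$ is direct sum. On objects of $\CC$, the arrow $\Delta^p$ is the row $(p\;\;1{-}p)$ and $\nabla$ is a column of two ones; here a number stands for that multiple of the Dirac distribution $\delta_{\id}$. A matrix is \emph{finite} if its entries have finite support, and \emph{scalar} if they are supported on identities. The finite matrices form $\StMat(\CC^+)$.

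\begin{theorem}[{\cite[Sect.~5]{BC1}}]\label{thm:BC}
The assignment $c\mapsto(\delta_c)$ extends to an isomorphism of tape categories $\Tp(\CC)\cong\StMat(\CC^+)$.
\end{theorem}

Accordingly, we identify loop-free tapes with finite matrices, and check equations between them by matrix calculations.

\begin{definition}\label{def:traced}
A \emph{traced tape category} is a tape category with a trace $\Tr_S\colon\Cat{D}[S\oplus P,S\oplus Q]\to\Cat{D}[P,Q]$, in the sense of~\cite{JSV}, such that
\begin{gather}
f;(h\oplus\id_Q)=(h\oplus\id_P);f'\quad\Longrightarrow\quad\Tr_Sf=\Tr_{S'}f' ,\tag{Uni}\label{eq:uni}\\
\Tr_X(\nabla;\Delta^p)=\id_X \tag{Loop}\label{eq:loop}
\end{gather}
for all $h\colon S\to S'$, all $f,f'$ of the appropriate types, all $X$ and all $p\in(0,1)$.
\end{definition}

Rule~\eqref{eq:uni} is uniformity. Equation~\eqref{eq:loop} says that tossing a coin until it lands tails has no effect. We obtain $\Tu(\CC)$ by adding $\Tr$ to the terms of $\Tp(\CC)$ and imposing all the axioms and~\eqref{eq:uni} on the extended terms. From now on, \emph{tapes} are the arrows of $\Tu(\CC)$.

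\begin{lemma}\label{lem:extend}
Let $\Cat{D}$ be a traced tape category. Every functor $F\colon\CC\to\Cat{D}$ extends uniquely to a functor $F^\sharp\colon\Tu(\CC)\to\Cat{D}$ that strictly preserves the structure. Every natural transformation $\gamma\colon F\Rightarrow G$ extends to one from $F^\sharp$ to $G^\sharp$, with component $\bigoplus_i\gamma_{U_i}$ at $\bigoplus_iU_i$.
\end{lemma}

For $g\colon S\to S\oplus Q$, put $g^\dagger=\Tr_S(\nabla;g)\colon S\to Q$. Every trace on a coproduct satisfies the following laws, by the dual of the correspondence between traces and fixed-point operators~\cite{Has}:
\begin{align}
\Tr_S[f_1,f_2]&=f_2;[f_1^\dagger,\id_Q],\label{eq:I1}\\
g^\dagger&=g;[g^\dagger,\id_Q],\label{eq:I2}\\
(k;(\nabla\oplus\id_Q))^\dagger&=k^{\dagger\dagger}\qquad\text{for }k\colon S\to S\oplus S\oplus Q.\label{eq:I3}
\end{align}
Applying~\eqref{eq:uni} to $\nabla;g$ and $(\id\oplus h);\nabla;g'$ gives, in addition,
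\begin{equation}\label{eq:I4}
g;(h\oplus\id_Q)=h;g'\quad\Longrightarrow\quad g^\dagger=h;g'^\dagger .
\end{equation}

\section{Stochastic Matrices of Rational Subdistributions}\label{sec:rational}

The category $\SM(\CC)$ carries the usual trace given by summing over paths~\cite{Hag}:
\begin{equation}\label{eq:trace}
\Tr_S\begin{pmatrix}A&B\\E&D\end{pmatrix}=D+EA^*B,\qquad\text{where }A^*B=\sum_{n\ge0}A^nB .
\end{equation}
The partial sums of $A^*B$ have rows of mass at most $1$, by induction, so the series converges. The premise of~\eqref{eq:uni} reads $Ah=hA'$, $B=hB'$, $Eh=E'$, $D=D'$, and implies $EA^nB=E'A'^nB'$ for all $n$. Equation~\eqref{eq:loop} is the sum of a geometric series. So Lemma~\ref{lem:extend} yields a functor $\sem{-}\colon\Tu(\CC)\to\SM(\CC)$ extending the one in Theorem~\ref{thm:BC}.

A \emph{system} is a finite matrix $g=(A\mid B)\colon S\to S\oplus Q$. Its \emph{states} are the summands of $S$, and $\sem{g^\dagger}=A^*B$. It is \emph{terminating} if all rows of $A^*B$ have mass $1$. In that case the rows of $g$ have mass $1$ too, as $A^*B=B+AA^*B$.

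\begin{definition}
A subdistribution on $\CC[U,V]$ is \emph{rational} if it equals $\alpha A^*B$ for a system $(A\mid B)\colon S\to S\oplus V$ and a finite row $\alpha\colon U\to S$. We write $\StMat(\CC^{\rat})$ for the collection of matrices in $\SM(\CC)$ with rational entries.
\end{definition}

We rely on two properties of $\Tu(\CC)$.

\begin{lemma}[Scalar loops]\label{lem:scalar}
If $f\colon S\oplus P\to S\oplus Q$ is a finite matrix whose block $S\to S$ is scalar, then $\Tr_Sf$ is equal to a loop-free tape.
\end{lemma}

\begin{lemma}[Normal form]\label{lem:normal}
For all tapes $s,t\colon P\to Q$ there are a terminating system $g=(A\mid B)$ and finite matrices $\alpha,\alpha'$ with $s=\alpha;g^\dagger$ and $t=\alpha';g^\dagger$. If $\CC$ is free on a graph, one can take $\alpha,\alpha',B$ scalar and $A$ supported on edges.
\end{lemma}

\begin{proposition}\label{prop:image}
The image of $\sem{-}$ is $\StMat(\CC^{\rat})$. In particular, the latter is a traced tape category.
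\end{proposition}
\begin{proof}
The entries of $\sem{t}$ are rational by Lemma~\ref{lem:normal}. Conversely, let $d$ be rational with mass $\mu>0$. By Lemma~\ref{lem:normal}, $d=\sem{\alpha;g^\dagger}$ with $g$ terminating. Then $\alpha$ has mass $\mu$, and the tape $(\alpha/\mu);g^\dagger$ denotes $d/\mu$. A row $(d_1\cdots d_m)$ with rational entries of masses $\mu_j$ is therefore denoted by the scalar row $(\mu_1\cdots\mu_m)$ followed by the sum of the tapes for $d_j/\mu_j$, where any tape will do if $\mu_j=0$. Rows are assembled by copairing.\qed
\end{proof}

Consider now the following infinitary rule.
\begin{equation}\label{eq:arch}\tag{Arch}
\frac{\text{for all }p\in(0,1)\text{ there are }r,s',t'\text{ with }s=r+_ps'\text{ and }t=r+_pt'}{s=t}
\end{equation}
Let $\Tw(\CC)$ be the quotient of $\Tu(\CC)$ by the least congruence closed under~\eqref{eq:uni} and~\eqref{eq:arch}. The rule is valid in $\SM(\CC)$, since the premise for $p$ bounds the $\ell^1$ distance between corresponding rows by $2(1-p)$. Hence $\sem{-}$ is defined on $\Tw(\CC)$.

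\begin{theorem}\label{thm:main}
For every category $\CC$, the functor $\sem{-}\colon\Tw(\CC)\to\StMat(\CC^{\rat})$ is an isomorphism of traced tape categories.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:image}, only faithfulness remains. Let $\sem{s}=\sem{t}=\beta$. As $\oplus$ is a coproduct, we may assume that $\beta$ is a single row, of mass $\mu$. Write $s=\alpha;g^\dagger$ and $t=\alpha';g^\dagger$ as in Lemma~\ref{lem:normal}. Both $\alpha$ and $\alpha'$ have mass $\mu$, so we are done if $\mu=0$. Otherwise put
\[
e=[g^\dagger,\id_Q],\qquad\beta_n=\sum_{k<n}\alpha A^kB,\qquad\beta'_n=\sum_{k<n}\alpha'A^kB .
\]
Using~\eqref{eq:I2} $n$ times gives $s=(\alpha A^n\mid\beta_n);e$, and the row $(\alpha A^n\mid\beta_n)$ has mass $\mu$.

Fix $p\in(0,1)$. The pointwise minimum of $\beta_n$ and $\beta_n'$ increases to $\beta$, so it has mass at least $p\mu$ for some $n$. Scaling it down gives a finite row $\gamma\le\beta_n,\beta'_n$ of mass exactly $p\mu$. The rows
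\[
r=\gamma/p\qquad\text{and}\qquad w=(\alpha A^n\mid\beta_n-\gamma)/(1-p)
\]
are finite, nonnegative and of mass $\mu\le1$, so they are loop-free tapes. We have $(\alpha A^n\mid\beta_n)=(0\mid r)+_pw$, and hence $s=r+_p(w;e)$. Likewise $t=r+_p(w';e)$ for some $w'$ and the same $r$. Now apply~\eqref{eq:arch}.\qed
\end{proof}

\section{A Finitary Presentation of Rational Matrices}\label{sec:finitary}

A category is \emph{locally finite} if every finite set of arrows generates a finite subcategory. This holds whenever all homsets are finite.

\begin{theorem}\label{thm:finitary}
If $\CC$ is free on a graph or locally finite, then the functor $\sem{-}\colon\Tu(\CC)\to\StMat(\CC^{\rat})$ is an isomorphism. In the locally finite case, every tape is equal to a loop-free one.
\end{theorem}
\begin{proof}
\emph{Free categories.} Let $\sem{s}=\sem{t}$, and take $\alpha,\alpha',g$ as in the second part of Lemma~\ref{lem:normal}. For an edge $e$, let $A_e$ be the real matrix of the coefficients of $e$ in $A$. For each object $U$ occurring in $S$ or $P$, consider the nonnegative real rows $x,y$ indexed by the states of type $U$, and put
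\[
Z_U=\{(x,y): xA^*B=yA^*B\}.
\]
This is the intersection of a linear subspace with an orthant, hence a finitely generated cone. Since $g$ terminates, $x$ and $y$ have the same mass whenever $(x,y)\in Z_U$. So we can choose finitely many generators in which both components have mass $1$.

As $\CC$ is free, the coefficient of the identity in $xA^*B$ is $xB$, and the coefficient of a path $e;c$ is that of $c$ in $xA_eA^*B$. Thus $(x,y)\in Z_U$ implies
\begin{equation}\label{eq:cone}
xB=yB\qquad\text{and}\qquad(xA_e,yA_e)\in Z_V\ \text{ for every edge }e\colon U\to V\text{ of }A.
\end{equation}
Let $S'$ have one summand $U$ for each generator of each $Z_U$. Let $h_1,h_2\colon S'\to S$ be the scalar matrices whose rows are the first and the second components of the generators. By~\eqref{eq:cone}, $h_1B=h_2B$, and there are nonnegative matrices $A'_e$ with $A'_eh_k=h_kA_e$ for $k=1,2$. Corresponding rows of $\alpha$ and $\alpha'$ form pairs in the cones, so there is a nonnegative $\alpha''$ with $\alpha''h_1=\alpha$ and $\alpha''h_2=\alpha'$.

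Put $g'=(\sum_eA'_e\delta_e\mid h_1B)$. Multiplying on the right by $h_1$ preserves masses, so the rows of $g'$ and $\alpha''$ have mass at most $1$. Moreover $g';(h_k\oplus\id)=h_k;g$. By~\eqref{eq:I4}, $h_1;g^\dagger=g'^\dagger=h_2;g^\dagger$. Precomposing with $\alpha''$ gives $s=t$.

\emph{Locally finite categories.} By Lemma~\ref{lem:normal} and Theorem~\ref{thm:BC}, it suffices to show that $g^\dagger$ equals a loop-free tape for every system $g=(A\mid B)$ on $S=\bigoplus_iU_i$. Let $\CC_0$ be the finite subcategory generated by the $U_i$ and the supports of the entries of $A$. Let $S'$ have a summand $U$ for each pair $(c,i)$ with $c\colon U\to U_i$ in $\CC_0$. Let $h\colon S'\to S$ have $\delta_c$ in position $((c,i),i)$ and zero elsewhere, and define a scalar matrix by
\[
A'_{(c,i),(c',j)}=\sum\{A_{ij}(d): c;d=c'\}.
\]
Then $g'=(A'\mid hB)$ is a system, since its row $(c,i)$ has the mass of row $i$ of $g$. As $A'h=hA$, law~\eqref{eq:I4} gives $h;g^\dagger=g'^\dagger$, which is loop-free by Lemma~\ref{lem:scalar}. The rows $(\id,i)$ of $h$ form an identity matrix, so $g^\dagger$ is loop-free as well.\qed
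\end{proof}

Partial Boolean circuits, modulo the complete theory of~\cite{BC2}, form a category with finite homsets. Tapes over it denote substochastic matrices between finite sets, and the loop-free ones are completely axiomatised in~\cite{BC2,BC3}. The trace is interpreted by~\eqref{eq:trace}. Removing the loops with Theorem~\ref{thm:finitary} gives the following.

\begin{corollary}\label{cor:bool}
Two probabilistic Boolean tapes with loops and conditioning have the same semantics if and only if their equality follows from the axioms of~\cite{BC2} for loop-free tapes and those of traced tape categories.
\end{corollary}

\section{Traced Tapes of String Diagrams}\label{sec:diagrams}

Let $\Diag$ be the free strict symmetric monoidal category on a signature $\Sigma$, and let $\sA$ be a sort. A diagram $\sA\to\sA$ is \emph{prime} if it has at least one box, every box lies on a directed path from the input to the output, and it is not a composite of two diagrams $\sA\to\sA$ that both have boxes. Every generator $\sA\to\sA$ is prime. In the Boolean signature of~\cite{BC1}, taken without equations, negation is prime, and so is the copier followed by conjunction.

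A \emph{Kleene algebra}~\cite{Kozen} is an idempotent semiring $K$ with an operation ${}^*$ such that $1+aa^*\le a^*$ and $ab\le b\Rightarrow a^*b\le b$, together with the mirror images of these laws. Square matrices over $K$ again form a Kleene algebra. The category $\Mat(K)$ of all matrices is a traced tape category, with $\Delta^p=(\id\;\;\id)$ and trace $D+EA^*B$; see~\cite{BE,Kozen,BDD} for the trace axioms and uniformity. It validates much more than Definition~\ref{def:traced}. For instance, $\oplus$ is a product, so convex pairings are unique; scalars act trivially, so they can be cancelled; and uniformity holds for inequalities in both directions.

\begin{theorem}\label{thm:incomplete}
Suppose that $\Diag$ has two distinct primes $\sA\to\sA$. Then there are tapes $s,t\colon\sA^5\to\sA^5$, a Kleene algebra $K$ and a functor $\Phi\colon\Diag\to\Mat(K)$ such that
\[
\sem{s}=\sem{t}\qquad\text{and}\qquad\Phi^\sharp(s)\ne\Phi^\sharp(t).
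\]
Hence $\sem{-}\colon\Tu(\Diag)\to\StMat(\Diag^{\rat})$ is not faithful, even after imposing any further rules that are valid for matrices over all Kleene algebras.
\end{theorem}

\begin{remark}
The product $\otimes$ of tapes is defined by whiskering~\cite{BCDD} and forces no further equalities. Whiskering with $U$ extends the functor $U\otimes-$ or $-\otimes U$, so it is well defined on $\Tu(\Diag)$. The interchange law follows by applying the second part of Lemma~\ref{lem:extend} in each argument.
\end{remark}

We first work over the monoid $M=\Theta^*\times\NN^4$, regarded as a category with one object, where
\[
\Theta=\Gamma_1\cup\{\#\}\cup\Gamma_2,\qquad\Gamma_1=\{\mathsf i,\mathsf j,\mathsf t\},\qquad\Gamma_2=\{\mathsf o,\mathsf p,\mathsf q,\mathsf r\}.
\]
We write $x^d$ for the pair of the empty word and $d\in\NN^4$. An \emph{automaton} is a finite nondeterministic automaton each of whose transitions reads one letter of $\Theta$ and emits a vector in $\{0,1\}^4$. The label of a run is thus an element of $M$.

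\subsection{Two tapes with the same matrix}

A word $w=u\#v$ is \emph{well formed} if
\[
u=\mathsf i\,\mathsf t^{f(1)}\cdots\mathsf i\,\mathsf t^{f(m)}\;\mathsf j\,\mathsf t^{f'(1)}\cdots\mathsf j\,\mathsf t^{f'(m')}\qquad(m,m'\ge1)
\]
and $v\in\Gamma_2^*$ contains exactly one $\mathsf o$. Number the occurrences of $\mathsf o,\mathsf p,\mathsf r$ in $v$ from $1$ to $\lambda$, and let $L\subseteq[\lambda]$ be the set of numbers given to $\mathsf o$ and $\mathsf r$. Separately, number the occurrences of $\mathsf q,\mathsf r$ from $1$ to $\lambda'$, and let $L'\subseteq[\lambda']$ be the set of numbers given to $\mathsf r$. By construction, $|L|=|L'|+1$.

A pair $(w,c)\in M$ is \emph{admissible} if $w$ is well formed and all coordinates of $c$ are at most $|w|$. A \emph{chain} for it is a tuple $(l,i,j,l')\in L\times[m]\times[m']\times L'$ such that
\begin{equation}\label{eq:chain}
l+i=c_1,\qquad f(i)+j=c_2,\qquad f'(j)+i=c_3,\qquad j+l'=c_4 .
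\end{equation}
A chain is determined by $l$, through the first, second and fourth equations. It is also determined by $l'$, through the fourth, third and first. Let $k(w,c)$ and $k'(w,c)$ be the numbers of elements of $L$ and of $L'$, respectively, that belong to no chain. It follows that
\begin{equation}\label{eq:count}
k(w,c)=k'(w,c)+1 .
\end{equation}

\begin{lemma}\label{lem:automata}
There are automata $\mathcal A$, $\mathcal A'$ and $\mathcal E$ that accept only admissible pairs $(w,c)$, and have respectively $k(w,c)$, $k'(w,c)$ and $1$ accepting runs on each of them. They have the following further properties.
\begin{enumerate}
\item $\mathcal A$ is a disjoint union of two automata $\mathcal A_0$ and $\mathcal A_1$. The accepting runs of $\mathcal A_1$ correspond to the solutions of~\eqref{eq:chain} in $L\times[m]\times[m']\times([\lambda']\setminus L')$. The vector $d$ emitted by such a run up to and including $\#$ has $d_1=i$ and $d_4=j$.
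\item All accepting runs of $\mathcal E$ on pairs $(u\#v,c)$ with $\max_\nu c_\nu<|u|$ use the same $\#$-transition, and emit all of $c$ before it.
\end{enumerate}
\end{lemma}

An automaton determines a tape $\alpha;g^\dagger$ over $M$, by giving weight $\varepsilon$ to each initial state, transition and final state. Here $\varepsilon>0$ must be small enough for all rows to have mass at most $1$. Let $s_0$ and $t_0$ be the tapes of $\mathcal A$ and of the disjoint union of $\mathcal A'$ and $\mathcal E$, for a common $\varepsilon$. Every accepting run on $(w,c)$ has weight $\varepsilon^{|w|+2}$. So~\eqref{eq:count} gives $\sem{s_0}=\sem{t_0}$.

\subsection{A Kleene algebra of short derivations}

A \emph{rectangle} is a set $E\times F\subseteq\Gamma_1^*\times\Gamma_2^*$. For finite families $\mathcal S,\Rect$ of rectangles, write $\mathcal S\vdash_n\Rect$ if there is a list of at most $n$ rectangles that includes all members of $\Rect$ and has the following property: each rectangle in the list is contained in the union of two rectangles, each of which is empty, belongs to $\mathcal S$, or occurs earlier in the list.

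Put $M_1=\Gamma_1^*\times\NN^4$ and $M_2=\Gamma_2^*\times\NN^4$. For a subset $X$ of either, let $X^N_d=\{u:(u,d)\in X,\ |u|\le N\}$. A \emph{cut} is a finite set $r$ of pairs $(X,Y)$ with $X\subseteq M_1$ and $Y\subseteq M_2$. It describes the subset $\bigcup X\#Y$ of $M$, and its rectangles at $c\in\NN^4$ are
\[
\Rect_{N,c}(r)=\{X^N_d\times Y^N_{c-d}:(X,Y)\in r,\ 0\le d\le c\}.
\]
We order cuts by those inclusions that have short derivations.

\begin{definition}
For cuts $r,r'$, write $r\preceq r'$ if there is a polynomial $p$ such that $\Rect_{N,c}(r')\vdash_{p(N)}\Rect_{N,c}(r)$ for all $N\ge1$ and $c\in\{0,\dots,N\}^4$. Write $r\approx r'$ if $r\preceq r'$ and $r'\preceq r$.
\end{definition}

A set $W\subseteq M_1$ acts on the left by $Wr=\{(WX,Y):(X,Y)\in r\}$. Subsets of $M_2$ act similarly on the right.

\begin{lemma}\label{lem:cuts}
The relation $\preceq$ is a preorder, with least element $\emptyset$ and joins given by union. Moreover the following hold, as do their mirror images.
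\begin{enumerate}
\item $(W\cup W')r\approx Wr\cup W'r$, \ $\emptyset r\approx\emptyset$, \ and $\{x^d\}r\approx r\{x^d\}$.
\item If $r\preceq r'$, then $Wr\preceq Wr'$.
\item If $Wr\preceq r$, then $W^*r\preceq r$.
\end{enumerate}
\end{lemma}

Let $K$ be the set of triples $(X,r,Y)$, where $X\subseteq M_1$, $Y\subseteq M_2$ and $r$ is a cut modulo $\approx$. Addition is componentwise union, and
\begin{align*}
(X,r,Y)(X',r',Y')&=(XX',\;Xr'\cup rY',\;YY'),\\
(X,r,Y)^*&=(X^*,\;X^*rY^*,\;Y^*).
\end{align*}

\begin{proposition}\label{prop:KA}
$K$ is a Kleene algebra, and the elements $(\{x^d\},\emptyset,\{x^d\})$ are central.
\end{proposition}
\begin{proof}
By items 1 and 2 of Lemma~\ref{lem:cuts}, cuts form a bimodule and $K$ is the associated semiring of triangular matrices. These items also give centrality and $1+aa^*\le a^*$. Let $a=(X,r,Y)$ and $b=(X',r',Y')$ satisfy $ab\le b$. Then $X^*X'=X'$, $Y^*Y'=Y'$, $Xr'\preceq r'$ and $rY'\preceq r'$. The middle component of $a^*b$ is therefore
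\[
X^*r'\cup X^*rY'\;\preceq\;X^*r'\;\preceq\;r',
\]
by items 2 and 3. So $a^*b\le b$. The mirror laws are symmetric.\qed
\end{proof}

By centrality, there is a monoid morphism $\varphi\colon M\to K$ with
\begin{align*}
\varphi(\theta)&=(\{\theta\},\emptyset,\emptyset)\quad(\theta\in\Gamma_1),&
\varphi(\#)&=(\emptyset,\{(\{1\},\{1\})\},\emptyset),\\
\varphi(\theta)&=(\emptyset,\emptyset,\{\theta\})\quad(\theta\in\Gamma_2),&
\varphi(x^d)&=(\{x^d\},\emptyset,\{x^d\}).
\end{align*}
We regard it as a functor $M\to\Mat(K)$.

\subsection{From derivations to monotone circuits}

A bipartite graph on $[n]\sqcup[n]$ is given by Boolean variables $z_{ij}$, one for each possible edge. We use the following lower bound.

\begin{theorem}[\cite{Raz85}]\label{thm:razborov}
Circuits of binary $\wedge$ and $\vee$ gates in the variables $z_{ij}$ that decide whether the graph has a perfect matching have size $n^{\Omega(\log n)}$.
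\end{theorem}

\begin{proposition}\label{prop:separate}
$\varphi^\sharp(s_0)\ne\varphi^\sharp(t_0)$.
\end{proposition}
\begin{proof}
We first compute the value of the tape of an automaton $\mathcal B$. On finite matrices, $\varphi^\sharp$ replaces each entry by the sum of the values of $\varphi$ on its support. So the transition matrix becomes $D+H$, where $H$ collects the $\#$-transitions and $D$ the others. Since $HD^*H=0$, we have $(D+H)^*=D^*+D^*HD^*$. The entries of $D$ lie in the subalgebra of triples $(X,\emptyset,Y)$, where the star of a matrix collects the labels of paths. Hence the middle component of the value of the tape is
\[
r(\mathcal B)=\{(X_\tau,Y_\tau):\tau\text{ a $\#$-transition of }\mathcal B\}.
\]
Here $X_\tau$ consists of the labels of the $\Gamma_1$-paths from an initial state to the source of $\tau$, with the emission of $\tau$ added, and $Y_\tau$ consists of the labels of the $\Gamma_2$-paths from its target to a final state.

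Suppose that $\varphi^\sharp(s_0)=\varphi^\sharp(t_0)$. Then $r(\mathcal E)\preceq r(\mathcal A)$, with some polynomial $p$. Fix $n\ge1$, and put $c=(n+1,n+1,n+1,n+1)$ and $N=n^2+3n$.

\emph{Test words.} For a permutation $\pi$ of $[n]$, let $u_\pi$ be the word with $m=m'=n$, $f(i)=n+1-\pi(i)$ and $f'(j)=n+1-\pi^{-1}(j)$. Its length is $N$. Let $G_\pi$ be the graph with edges $(i,\pi(i))$.

For $I,J\subseteq[n]$ with $|I|=|J|+1$, choose a word $v_{I,J}$ with $\lambda=\lambda'=n$, $L=\{n+1-i:i\in I\}$ and $L'=\{n+1-j:j\in J\}$. To obtain one, write its two numbered subwords separately and interleave them, identifying corresponding occurrences of $\mathsf r$. Its length is at most $2n$. Let $G_{I,J}$ be the graph with all edges except those in $I\times([n]\setminus J)$.

On $(u_\pi\#v_{I,J},c)$, every $l\in L$ extends to a solution of~\eqref{eq:chain} in $[n]^4$, namely $i=n+1-l$, $j=\pi(i)$, $l'=n+1-j$. So $\mathcal A_1$ accounts for all accepting runs of $\mathcal A$, and these correspond to the $i\in I$ with $\pi(i)\notin J$.

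\emph{The circuit.} Take a list witnessing $\Rect_{N,c}(r(\mathcal A))\vdash_{p(N)}\Rect_{N,c}(r(\mathcal E))$. Restrict both sides of every rectangle to test words, and discard the rectangles that become empty. To each remaining $E\times F$ we attach a gate that is true on $G_\pi$ whenever $u_\pi\in E$, and false on $G_{I,J}$ whenever $v_{I,J}\in F$.

Consider first a rectangle of $r(\mathcal A)$, indexed by $\tau$ and $d$. Every pair $(u_\pi,v_{I,J})$ in it has an accepting run of $\mathcal A$ that emits $d$ up to $\#$ and $c$ in total. By Lemma~\ref{lem:automata}.1, $\pi(d_1)=d_4$, $d_1\in I$ and $d_4\notin J$. So we attach the variable $z_{d_1d_4}$.

Next let $E\times F\subseteq(E_1\times F_1)\cup(E_2\times F_2)$ be a step of the list. If $E\times F$ lies in one of the two rectangles, reuse its gate. Otherwise $E\subseteq E_1\cap E_2$ or $F\subseteq F_1\cap F_2$. Indeed, if, say, $E\not\subseteq E_1$, then $F\subseteq F_2$, hence $E\not\subseteq E_2$, hence $F\subseteq F_1$. In the first case $F\subseteq F_1\cup F_2$, and we take the conjunction of the two gates. In the second case $E\subseteq E_1\cup E_2$, and we take their disjunction.

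By Lemma~\ref{lem:automata}.2, one rectangle of $r(\mathcal E)$ contains all pairs of test words. Its gate is true on every $G_\pi$ and false on every $G_{I,J}$. A graph with a perfect matching contains some $G_\pi$. By Hall's theorem, a graph without one is contained in some $G_{I,J}$. By monotonicity, the gate decides perfect matching. The circuit has at most $p(n^2+3n)$ binary gates, which contradicts Theorem~\ref{thm:razborov} for large $n$.\qed
\end{proof}

\subsection{Back to string diagrams}

Let $a\ne b$ be primes $\sA\to\sA$, and let $\Theta=\{\theta_0,\dots,\theta_7\}$. Define a monoid morphism $\iota\colon M\to\Diag[\sA^5,\sA^5]$ as follows, numbering the wires from $0$ to $4$. The letter $\theta_q$ becomes $a^q;b$ on wire $0$, and the $\nu$-th generator of $\NN^4$ becomes $a$ on wire $\nu$. Call $y$ a \emph{prefix} if $y;y'\in\iota(M)$ for some $y'$. A prefix is \emph{reduced} if it is not of the form $\iota(m);y'$ with $m\ne1$.

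\begin{lemma}\label{lem:prefix}
There are finitely many reduced prefixes. Every prefix is uniquely of the form $\iota(m);z$ with $z$ a reduced prefix. If $\iota(m);y$ is a prefix, then so is $y$.
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:incomplete}]
Let $s,t$ be obtained from $s_0,t_0$ by applying $\iota$ to all labels. Their matrices are the images under $\iota$ of $\sem{s_0}=\sem{t_0}$, so they coincide.

For a diagram $y\colon U\to V$, let $\Phi(y)$ have its rows and columns indexed by the reduced prefixes with codomain $U$ and $V$ respectively, and put
\[
\Phi(y)_{z,z'}=\begin{cases}\varphi(m)&\text{if }z;y=\iota(m);z',\\0&\text{if there is no such }m.\end{cases}
\]
By Lemma~\ref{lem:prefix}, this is well defined and preserves identities. By the same lemma, $z;y;y'=\iota(m);z''$ holds if and only if there are $m_1,m_2,z'$, necessarily unique, with $z;y=\iota(m_1);z'$, $z';y'=\iota(m_2);z''$ and $m=m_1m_2$. So $\Phi$ is a functor.

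Let $e$ be the unit row at the reduced prefix $\id_{\sA^5}$. Then $\varphi(m)\,e=e\,\Phi(\iota(m))$ for all $m$, so $e$ is a natural transformation. Lemma~\ref{lem:extend} gives $\varphi^\sharp(s_0)\,e=e\,\Phi^\sharp(s)$ and $\varphi^\sharp(t_0)\,e=e\,\Phi^\sharp(t)$. By Proposition~\ref{prop:separate}, $\Phi^\sharp(s)\ne\Phi^\sharp(t)$.\qed
\end{proof}

The counterexample also has a consequence for weighted automata. A \emph{simulation} from $(\alpha,(A_\theta)_\theta,\beta)$ to $(\alpha',(A'_\theta)_\theta,\beta')$ is a matrix $H$ with $\alpha H=\alpha'$, $A_\theta H=HA'_\theta$ and $\beta=H\beta'$. A semiring is \emph{proper}~\cite{EM} if any two equivalent automata over it are joined by a finite zigzag of simulations. Both $\NN$ and $\RR_{\ge0}$ are proper~\cite{BLS,SW}, and so is every commutative ring~\cite{EM}.

\begin{corollary}\label{cor:proper}
The semirings $\NN[x_1,\dots,x_4]$ and $\RR_{\ge0}[x_1,\dots,x_4]$ are not proper.
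\end{corollary}
\begin{proof}
Reading an emission $d$ as the weight $x^d$ turns $\mathcal A$ and $\mathcal A'\sqcup\mathcal E$ into equivalent weighted automata. Let $\psi$ send a polynomial to the sum of the $\varphi(x^d)$ over its monomials $x^d$. This is a semiring morphism into the centre of $K$. In a Kleene algebra, $AH=HA'$ implies $A^*H=HA'^*$, so simulations preserve the element $\psi(\alpha)\bigl(\sum_\theta\psi(A_\theta)\varphi(\theta)\bigr)^*\psi(\beta)$. For our two automata, this element is $\varphi^\sharp(s_0)$ and $\varphi^\sharp(t_0)$ respectively.\qed
\end{proof}

We close the section by observing that, once the base category may have equations, no effective system of rules can replace~\eqref{eq:arch} in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:pi}
There is a finitely presented monoid with decidable word problem over which the relation $\sem{s}=\sem{t}$, on tapes with rational probabilities, is not recursively enumerable.
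\end{proposition}

\section{Conclusion}\label{sec:conclusion}

Traced tapes over any category present the stochastic matrices of rational subdistributions, with the help of one infinitary rule (Thm.~\ref{thm:main}). Uniformity and~\eqref{eq:loop} suffice over free and locally finite categories (Thm.~\ref{thm:finitary}). Over string diagrams they do not, even together with all of Kleene algebra (Thm.~\ref{thm:incomplete}).

\emph{Related and future work.} The closest earlier completeness theorem is that of R\'o\.zowski and Silva~\cite{RS} for probabilistic regular expressions. It concerns free monoids and uses a rule of unique fixed points. The free case of Theorem~\ref{thm:finitary} is its counterpart for tapes, with uniformity in place of that rule. The cone of equivalent pairs in its proof comes from work on simulations of weighted automata~\cite{BLS,EM}, and in the real and convex settings from Sokolova and Woracek~\cite{SW}. The passage to terminating systems is weight pushing~\cite{Mohri}. Rule~\eqref{eq:arch} is modelled on the Archimedean rule of quantitative algebra~\cite{MPP}.

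Kleene algebra with commutativity conditions is studied in~\cite{Kuz,AZG,XZKW}, where the negative results rest on undecidability and multiplicities play no role. Theorem~\ref{thm:incomplete} needs an equation that holds with multiplicities, and over products of free monoids such equations are decidable~\cite{HK}. The extraction of monotone circuits from derivations on rectangles is the method of feasible interpolation, due to Razborov~\cite{Raz95} and Kraj\'{\i}\v{c}ek~\cite{Kra}. What we add is that derivations of polynomial length form a Kleene algebra, and that a single equation between automata encodes all instances of the matching problem.

Two questions remain open. First, we do not know whether finitely many rule schemes that fail in Kleene algebras can be complete over $\Diag$ for all $\Sigma$. A natural candidate is the rule $s+_pr=t+_pr\Rightarrow s=t$. Second, some signatures are covered neither by Theorem~\ref{thm:finitary} nor by Theorem~\ref{thm:incomplete}; the simplest has a single unary gate.

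\appendix

\section{Appendix to Section~\ref{sec:tapes}}

\begin{proof}[of Lemma~\ref{lem:extend}]
Define $F^\sharp$ by induction on terms. It is well defined because $\Cat{D}$ satisfies the axioms and~\eqref{eq:uni}, and no other definition preserves the structure.

We prove $F^\sharp(t);\gamma_Q=\gamma_P;G^\sharp(t)$ by induction on $t\colon P\to Q$. For arrows of $\CC$ this is the hypothesis, and for the structural arrows it is their naturality. Composites and sums are immediate. For $t=\Tr_Sf$, the induction hypothesis says that $F^\sharp(f);(\id\oplus\gamma_Q)$ and $(\id\oplus\gamma_P);G^\sharp(f)$ satisfy the premise of~\eqref{eq:uni} with $h=\gamma_S$. Their traces are $F^\sharp(t);\gamma_Q$ and $\gamma_P;G^\sharp(t)$.\qed
\end{proof}

\section{Appendix to Section~\ref{sec:rational}}

\begin{proof}[of Lemma~\ref{lem:scalar}]
First let $S$ be a single object $U$, and write $f=[f_1,f_2]$ with $f_1=(p\mid B)$. If $p=0$, then $f_1^\dagger=B$ by~\eqref{eq:I2}. If $0<p<1$, then $f_1=\Delta^p;(\id\oplus B/(1-p))$, so $f_1^\dagger=B/(1-p)$ by naturality of the trace and~\eqref{eq:loop}. If $p=1$, then $B=0$, and~\eqref{eq:I4} with $h\colon U\to0$ shows that $f_1^\dagger$ is the zero matrix. In each case $f_1^\dagger$ is a real multiple $\kappa B$ of $B$. By~\eqref{eq:I1}, $\Tr_Uf$ is the finite matrix $D+\kappa EB$, where $f_2=(E\mid D)$.

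In general, use $\Tr_{U\oplus S'}f=\Tr_{S'}\Tr_Uf$ and induction on the number of summands. The formula $D+\kappa EB$ shows that the block $S'\to S'$ of $\Tr_Uf$ is again scalar.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:normal}]
If $\CC$ is free, we first split every arrow of $\CC$ occurring in $s$ or $t$ into edges.

\emph{A single loop.} The trace axioms give $t_1;t_2=\Tr_X(\sigma;(t_1\oplus t_2))$, where $X$ is the codomain of $t_1$. They also allow a trace to be moved outside sums and composites with symmetries, and nested traces to be merged. By induction, every term is equal to $\Tr_Sf$, where $f$ is a sum of generators and identities, preceded and followed by permutations of summands. Apply this procedure to $\id_P;s;\id_Q$. Then $f$ sends $P$ to states by identities, and $Q$ is reached only from states, by identities. So~\eqref{eq:I1} gives $s=\alpha;g^\dagger$ for a system $g=(A\mid B)$, with $\alpha$ and $B$ scalar.

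\emph{Removing identities.} If $\CC$ is free, then $A=A_0+A_1$, with $A_0$ scalar and $A_1$ supported on edges. Put $k=(A_0\mid A_1\mid B)$. By~\eqref{eq:I3}, $g^\dagger=k^{\dagger\dagger}$. By Lemma~\ref{lem:scalar}, $k^\dagger$ equals a finite matrix, which must be $\sem{k^\dagger}=(A_0^*A_1\mid A_0^*B)$. We replace $g$ by this system, which has the required supports. The next two steps preserve these conditions on supports.

\emph{A common system.} Treat $t$ in the same way, and let $g$ be the disjoint union of the two systems. Law~\eqref{eq:I4}, applied to the two injections, gives $s=\alpha;g^\dagger$ and $t=\alpha';g^\dagger$ for suitable $\alpha,\alpha'$.

\emph{Termination.} Write $|{-}|$ for mass, and let $\mu_i$ be the mass of row $i$ of $A^*B$. Mass is multiplicative under convolution, so
\begin{equation}\label{eq:mass}
\mu_i=|B_i|+\sum_j|A_{ij}|\,\mu_j .
\end{equation}
Let $S'$ consist of the states with $\mu_i>0$, and for such $i,j$ put $A'_{ij}=A_{ij}\mu_j/\mu_i$ and $B'_i=B_i/\mu_i$. By~\eqref{eq:mass}, $g'=(A'\mid B')$ is a system. Let $h\colon S\to S'$ be the scalar matrix with $h_{ii}=\mu_i$ and zero elsewhere. Then $(Ah\mid B)=hg'$. This is immediate for the rows with $\mu_i>0$, and in the other rows both sides vanish by~\eqref{eq:mass}. By~\eqref{eq:I4}, $g^\dagger=h;g'^\dagger$. Hence $A^*B=hA'^*B'$, so $g'$ is terminating. We replace $g,\alpha,\alpha'$ by $g',\alpha h,\alpha'h$.\qed
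\end{proof}

\section{Appendix to Section~\ref{sec:diagrams}}

\begin{proof}[of Lemma~\ref{lem:automata}]
Call the equations in~\eqref{eq:chain} (E1)--(E4), and let $i,j$ range over $[m],[m']$. An element $l\in L$ belongs to no chain if and only if one of the following holds:
\begin{enumerate}
\item $c_1\le l$ or $c_1>l+m$;
\item some $i$ satisfies (E1), and $c_2\le f(i)$ or $c_2>f(i)+m'$;
\item some $i,j$ satisfy (E1) and (E2), and $c_3\le f'(j)+i-1$ or $c_3>f'(j)+i$;
\item some $i,j$ satisfy (E1)--(E3), and $c_4\le j$ or $c_4>j+\lambda'$;
\item some $i,j$ and some $l'\in[\lambda']\setminus L'$ satisfy (E1)--(E4).
\end{enumerate}
Splitting the disjunctions gives nine mutually exclusive cases, and in each of them the witnesses are determined by $l$.

In each case we choose at most four indices, that is, marked positions of $w$. On each coordinate $c_\nu$ we then impose at most one condition, of the form $c_\nu=n_\nu$, $c_\nu\le n_\nu$ or $c_\nu>n_\nu$. Here $n_\nu$ is the size of a set of positions other than $\#$, which we call the \emph{ticks} for $\nu$. A deterministic finite automaton can recognise the ticks as it reads the marked word. For instance, the ticks for $f(i)+j$ are the letters $\mathsf t$ in the block of the marked $\mathsf i$, together with the letters $\mathsf j$ up to and including the marked one.

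The automaton for a case guesses the marks and records the guesses in its state. It checks that $w$ is well formed and that each mark is placed exactly once, on a letter of the right kind. In coordinate $\nu$ it emits $1$
\begin{itemize}
\item at every tick, if the condition is $c_\nu=n_\nu$;
\item at an initial segment of the ticks, if the condition is $c_\nu\le n_\nu$;
\item at every tick and at a nonempty initial segment of the other positions, if the condition is $c_\nu>n_\nu$;
\item at an initial segment of all positions, if there is no condition.
\end{itemize}
An initial segment is chosen by a bit of the state, which is switched off at the first eligible position outside the segment. Thus, for a given marking, each vector $c$ that satisfies the conditions and has coordinates at most $|w|$ is emitted by exactly one run, and no other vector is emitted.

Let $\mathcal A_1$ be the automaton for the last case, and $\mathcal A_0$ the disjoint union of the other eight. In $\mathcal A_1$ there are $i$ ticks for coordinate $1$ and $j$ ticks for coordinate $4$ before $\#$, which proves item~1.

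The automaton $\mathcal A'$ is built in the same way, starting from $l'\in L'$ and taking the equations in the order (E4), (E3), (E2), (E1). The first failure is now one of $c_4-l'\notin[m']$, $c_3-f'(j)\notin[m]$, $c_2\ne f(i)+j$, $c_1-i\notin[\lambda]$ and $l\notin L$.

Finally, $\mathcal E$ has no marks and no conditions, and checks well-formedness with the minimal deterministic automaton. That automaton reaches the same state after the part $u$ of every well-formed word. If $\max_\nu c_\nu<|u|$, all four bits are off by then. This proves item~2.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:cuts}]
Throughout, $c\in\{0,\dots,N\}^4$. The family $\Rect_{N,c}(r)$ has at most $|r|(N+1)^4$ members, so $r\subseteq r'$ implies $r\preceq r'$. Concatenating lists gives transitivity and shows that unions are joins.

1. Each rectangle of $(W\cup W')r$ is the union of the corresponding rectangles of $Wr$ and $W'r$. The rectangles of $\emptyset r$ are empty. The cuts $\{x^d\}r$ and $r\{x^d\}$ have the same nonempty rectangles.

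2. Suppose that $r\preceq r'$ with polynomial $p$. We show that $Wr\preceq Wr'$ with the polynomial
\begin{equation}\label{eq:cost}
q(N)=(N+1)^4p(N)+|r|(N+1)^8,
\end{equation}
which does not depend on $W$. Fix $N$ and $c$. For $e\le c$ and $R\subseteq\Gamma_1^*\times\Gamma_2^*$, put
\[
T_e(R)=\{(u'u,v):(u',e)\in W,\ (u,v)\in R,\ |u'u|\le N\}.
\]
The operation $T_e$ preserves unions and sends rectangles to rectangles. It sends the member $X^N_d\times Y^N_{c-e-d}$ of $\Rect_{N,c-e}(r')$ into the member $(WX)^N_{e+d}\times Y^N_{c-e-d}$ of $\Rect_{N,c}(Wr')$. So applying $T_e$ to the list for $c-e$ gives a valid list starting from $\Rect_{N,c}(Wr')$. Concatenate these lists over all $e\le c$. Now each member of $\Rect_{N,c}(Wr)$ has the form
\[
(WX)^N_d\times Y^N_{c-d}=\bigcup_{e\le d}T_e\bigl(X^N_{d-e}\times Y^N_{c-d}\bigr),\qquad(X,Y)\in r,
\]
and all terms on the right are already in the list. They have the same second side, so their partial unions are rectangles. Each member is therefore obtained in at most $(N+1)^4$ further steps, which gives~\eqref{eq:cost}.

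3. Put $V=W\cup\{1\}$. By item~1, $Vr\preceq r$. Apply item~2 to this inequality and the set $V^n$. By~\eqref{eq:cost}, there is one polynomial $q$ such that
\[
\Rect_{N,c}(V^nr)\vdash_{q(N)}\Rect_{N,c}(V^{n+1}r)\qquad\text{for all }n,N,c.
\]
In a factorisation of $(u,d)$ with $|u|\le N$ and $d\le c$, at most $5N$ factors differ from $1$. Hence $\Rect_{N,c}(W^*r)=\Rect_{N,c}(V^{5N}r)$, and $W^*r\preceq r$ with the polynomial $5Nq(N)$.

The mirror statements are proved symmetrically.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:prefix}]
We regard diagrams as acyclic graphs of boxes with ordered ports~\cite{JS}. A factorisation $w=y;y'$ is given by a set of boxes closed under predecessors, together with an ordering of the wires that cross from $y$ to $y'$.

Let $w=p_1;\dots;p_n$ be a composite of primes. Every box of $p_i$ precedes every box of $p_{i+1}$. So a closed set consists of the boxes of $p_1,\dots,p_i$ for some $i$ and, if $i<n$, a proper subset of those of $p_{i+1}$. If $y$ has type $\sA\to\sA$, this proper subset is empty, because $p_{i+1}$ is prime. Hence the only factorisations of $w$ through $\sA$ are those between consecutive $p_i$. In particular, factorisation into primes is unique.

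Call $a^q;b$, for $0\le q\le7$, the \emph{codewords} of wire $0$, and $a$ the codeword of the other wires. On each wire these form a prefix code. An element of $\iota(M)$ is a product $w_0\otimes\dots\otimes w_4$ of composites of codewords. A left factor $y$ of it is $y_0\otimes\dots\otimes y_4$ followed by a permutation of wires, where $y_\nu$ is a left factor of $w_\nu$, namely the part of $y$ reachable from input $\nu$. By the previous paragraph, the composites of codewords that are left factors of $y_\nu$ are exactly the initial sequences of codewords of $w_\nu$ that lie within $y_\nu$. So $y=\iota(m);z$ with $z$ reduced holds exactly when $\iota(m)$ takes the longest such sequence on each wire and $z$ is the rest of $y$. This gives existence and uniqueness.

On each wire, a reduced prefix is a left factor of a single codeword, so there are finitely many reduced prefixes. Finally, if $\iota(m);y;y'=\iota(m')$, then unique factorisation on each wire gives $m'=mm''$ and $y;y'=\iota(m'')$ for some $m''$. So $y$ is a prefix.\qed
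\end{proof}

\begin{proof}[of Proposition~\ref{prop:pi}]
We use the standard encoding of stacks by polycyclic monoids. Take generators $\mathbf 0$, $\mathit{push}^k_\gamma$ and $\mathit{pop}^k_\gamma$, for $k\in\{1,2\}$ and $\gamma\in\{0,1,\bot\}$. The relations say that $\mathbf 0$ is absorbing, that generators with different $k$ commute, and that $\mathit{push}^k_\gamma\,\mathit{pop}^k_{\gamma'}$ equals $1$ if $\gamma=\gamma'$ and $\mathbf 0$ otherwise. Each element other than $\mathbf 0$ has a unique computable normal form, consisting of pops followed by pushes on each stack. So the word problem is decidable.

Consider a machine with two stacks that starts by pushing $\bot$ on both, and pops $\bot$ only to push it back at once. A path from the initial state of its control graph is executable if and only if its label is not $\mathbf 0$. Let $s$ be the tape that gives the same small rational weight to the initial state, to each transition and to the halting state. The support of $\sem{s}$ is the set of labels of the paths from the initial state to the halting state. So $\sem{s}=\sem{s;\mathbf 0}$ if and only if the machine does not halt. The set of such machines is not recursively enumerable.\qed
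\end{proof}

\end{document}
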